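# An exact bulk–boundary correspondence for Sturmian Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellendonk and Prodan identified the gap label $n$ of a Sturmian operator with a winding number of an augmented half-line system. We compute the labels from the original system alone, for any finite number of cuts, and show that every Sturmian operator has an augmentation with unchanged spectrum. For the Kohmoto model, at every irrational frequency and every coupling $\lambda>0$, we replace the winding number by an exact count: under an explicit isospectral augmentation, every energy of the gap is an edge eigenvalue exactly $|n|$ times, and all crossings have the same direction. We also prove that the augmentation used by Kellendonk and Prodan closes no gap, that its spectrum has measure $\sqrt{\lambda^2+4}-2$, and that the gaps with negative label have total length $\sqrt{\lambda^2+4}$.

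## 1. Introduction and results

### 1.1 Previous results

In a spectral gap of a Sturmian operator of frequency $\theta$, the integrated density of states (IDS) equals $N+n\theta$ with $N,n\in\mathbb Z$ [Be]. Kellendonk and Prodan [KP] *augment* the Cantor hull to a circle by inserting an interval at each phason flip. Their main theorem says that $-n$ is the winding number of a $K_1$-class of the augmented half-line system.

Kellendonk and Scaglione [KS] extend this to models with two cuts, where the IDS is $N+n_1\theta+n_2\kappa$. The label $n_2$ is a spectral flow of the augmented bulk. If $n_2=0$, then $n_1$ is the flow of edge states through a gap of the augmented operator. If $n_2\ne0$, they obtain $n_1$ after coupling to an auxiliary operator.

These are the strongest results I know. They leave three questions.

1. Can the labels be read off from the boundary of the original, unaugmented system?
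2. Do the gaps survive augmentation? For the Kohmoto model all labels occur in the original spectrum [BBL], but it is inferred from numerics in [KP, §5.1] that augmentation closes some gaps.
3. A winding number is only a signed count. Do the edge states cross the gap exactly $|n|$ times, as experiments and numerics suggest [Ba, J]?

We answer the first question in general, and the second and third completely for the Kohmoto model. We also characterise the operators that admit an augmentation with unchanged spectrum.

### 1.2 The correspondence without augmentation

Fix an irrational $\theta\in(0,1)$ and points $\gamma_1=0,\gamma_2,\dots,\gamma_r\in\mathbb R/\mathbb Z$ in distinct orbits of the rotation $T$ by $\theta$. Let $X$ be the Cantor set obtained by replacing each *cut*
$$c_{jk}=\gamma_j-k\theta\qquad(1\le j\le r,\ k\in\mathbb Z)$$
by two points $c_{jk}^-<c_{jk}^+$. The Sturmian hull is the case $r=1$.

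Let $\mathcal A=M_d(C(X)\rtimes\mathbb Z)$, with the trace $\tau$ given by Lebesgue measure and the matrix trace. Each $x\in X$ gives a representation $a\mapsto a_x$ on $\ell^2(\mathbb Z,\mathbb C^d)$. In it, $f\in C(X)$ multiplies by $f(T^ix)$ at site $i$, and the generating unitary $U$ is the shift.

Let $\hat a_x$ be the compression of $a_x$ to the sites $\mathbb N=\{1,2,\dots\}$. The families $(\hat a_x)_{x\in X}$ generate the Toeplitz extension
$$0\to C(X,\mathcal K)\to\mathcal T\to\mathcal A\to0 .$$

Inserting an interval $I_c$ between $c^-$ and $c^+$ at every cut gives a circle $\tilde X$, to which $T$ extends. An *augmentation* of a self-adjoint $H\in\mathcal A$ is a self-adjoint lift of $H$ to $M_d(C(\tilde X)\rtimes\mathbb Z)$.

For projections with compact difference, put
$$\operatorname{ind}(P,Q)=\dim\ker(P-Q-1)-\dim\ker(P-Q+1).$$

**Theorem 1.**

**(a)** Every projection $P\in\mathcal A$ lifts to a projection $\Pi\in\mathcal T$. Put
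$$\mu_j=\operatorname{ind}(P_{\gamma_j^-},P_{\gamma_j^+}),\qquad \nu_{jk}=\operatorname{ind}(\Pi_{c_{jk}^-},\Pi_{c_{jk}^+}),\qquad n=\sum_{j,k}\big(\nu_{jk}-\mu_j\mathbf 1_{k\ge1}\big).$$
The sum has finitely many nonzero terms and does not depend on the lift. Moreover $\sum_j\mu_j=0$ and
$$\tau(P)\equiv n\theta+\sum_j\mu_j\gamma_j\pmod 1. \tag{1}$$
In particular, for $r=1$ the gap label is $n=\sum_k\nu_{1k}$.

**(b)** Let $H\in\mathcal A$ be self-adjoint. Call $E\notin\operatorname{spec}H$ *admissible* if it is not an eigenvalue of any $\hat H_x$, $x\in X$. For admissible $E$ and $P=\chi_{(-\infty,E]}(H)$, one may take $\Pi_x=\chi_{(-\infty,E]}(\hat H_x)$.

**(c)** $H$ has an augmentation with the same spectrum if and only if all $\mu_j$ vanish in all its gaps. In particular, every Sturmian operator has one.

Thus the labels are computed by counting the states that the original half-line system loses below $E$ at each jump. No interpolation, surviving gap or auxiliary operator is needed. The theorem of [KP] follows from the case $r=1$; see the end of Section 2.

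### 1.3 Sharp results for the Kohmoto model

Now let $r=d=1$. Write $\Xi=X$, $\tilde\Xi=\tilde X$, $c_k=-k\theta$, $I_k=I_{c_k}$ and $\nu_k=\nu_{1k}$. For $\lambda>0$ let
$$(H_x\psi)(i)=\psi(i-1)+\psi(i+1)+\lambda\,\omega_x(i)\psi(i),\qquad \omega_x(i)=\chi_{[0^+,\theta^-]}(T^ix).$$
Negative couplings reduce to this case by conjugation with $(-1)^i$, which reverses the signs of energies and labels.

The spectrum $\Sigma$ does not depend on $x$. Its bounded gaps have distinct nonzero labels, and we write $\Delta_n$ for the gap with label $n$. Every $n\ne0$ occurs [BBL], although our proofs do not use this. Put
$$\ell=\lambda/2,\qquad \rho=\sqrt{1+\ell^2}.$$

Passing from $c_k^-$ to $c_k^+$ flips $(\omega(k),\omega(k+1))$ from $(0,1)$ to $(1,0)$. Parametrise $I_k$ by $s\in[-\ell,\ell]$, so that $T:I_k\to I_{k-1}$ preserves $s$. On $I_k$, replace the $2\times2$ block of the operator at the sites $k,k+1$ by
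$$\begin{pmatrix}\ell+s&h\\ h&\ell-s\end{pmatrix}. \tag{2}$$
We consider two choices:

- $h=1$ gives the linear augmentation $H^{\rm lin}$ of [KP] and [KS].
- $h=\sqrt{\rho^2-s^2}$ gives a new augmentation $H^{\rm iso}$.

The half-line operators are constant on each $I_k$ with $k<0$. Let $\mathbb S$ be the circle obtained from $\tilde\Xi$ by collapsing each of these intervals to a point.

**Theorem 2 (exact count).**

**(a)** $\operatorname{spec}H^{\rm iso}_x=\Sigma$ for every $x\in\tilde\Xi$.

**(b)** For every $E\in\Delta_n$ there are exactly $|n|$ points $x\in\mathbb S$ with $E\in\operatorname{spec}\hat H^{\rm iso}_x$. They form $|n|$ continuous functions $\Delta_n\to\mathbb S$, all strictly increasing if $n>0$ and all strictly decreasing if $n<0$.

**(c)** In the unaugmented model, for every admissible $E\in\Delta_n$, exactly $|n|$ of the indices $\nu_k$ of Theorem 1(b) are nonzero. Each of them equals $\operatorname{sgn}n$.

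**Theorem 3 (no gap closes).** Let $\Sigma^{\rm lin}=\bigcup_{x\in\tilde\Xi}\operatorname{spec}H_x^{\rm lin}$.

**(a)** If $n>0$, then $\Delta_n\cap\Sigma^{\rm lin}=\emptyset$.

**(b)** If $n<0$ and $\Delta_n=(a,b)$, then $\Delta_n\setminus\Sigma^{\rm lin}=(a',b')$ with $a<a'<b'<b$, and
$$\frac{(b'-a)(b-a')}{(a'-a)(b-b')}\ge\Big(\frac{\rho+1}{\rho-1}\Big)^2 .$$

**(c)** $\Sigma^{\rm lin}$ has Lebesgue measure $\sqrt{\lambda^2+4}-2$.

Consequently, for every label of the Kohmoto model there is a gap of the augmented operator to which the edge-state formulas of [KP] and [KS] apply.

Finally, let $J$ be the restriction of $H_{0^+}$ to the sites $\{2,3,\dots\}$. Its potential is $\lambda$ times the characteristic Sturmian word. Put
$$y(z)=z-\ell+\langle\delta_2,(J-z)^{-1}\delta_2\rangle .$$

**Theorem 4 (product formula and sum rule).** For non-real $z$,
$$\frac{y(z)-\rho}{y(z)+\rho}=\prod_{n<0}\frac{z-\sup\Delta_n}{z-\inf\Delta_n}.$$
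Moreover,
$$\sum_{n<0}|\Delta_n|=\sqrt{\lambda^2+4}.$$

So the bulk gaps and the signs of their labels determine the entire boundary Weyl function of $J$.

We use two results of Bellissard, Iochum, Scoppola and Testard [BIST], valid for all irrational $\theta$ and all $\lambda\ne0$.

- **(B1)** $\Sigma$ has Lebesgue measure zero.
- **(B2)** For $E\in\Sigma$, the traces of the transfer matrices across the potential $\lambda\chi_{[1-\theta,1)}(i\theta)$, $1\le i\le q$, are bounded as $q$ runs through the continued fraction denominators of $\theta$. In our notation these are the sites $2,\dots,q+1$ of $H_{0^+}$.

## 2. Proof of Theorem 1

We recall from [ASS] that
$$\operatorname{ind}(P,R)=\operatorname{ind}(P,Q)+\operatorname{ind}(Q,R),$$
and that the eigenvalues of $P-Q$ in $(-1,1)$ are symmetric about $0$, with multiplicity. Hence $\operatorname{ind}(P,Q)=\operatorname{Tr}g(P-Q)$ for any odd continuous $g$ that vanishes near $0$ and has $g(1)=1$. In particular, the index is a locally constant, unitarily invariant function of the compact operator $P-Q$.

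**Existence of lifts.** Let $a\in\mathcal T$ be a self-adjoint lift of $P$. Then $a^2-a\in C(X,\mathcal K)$. Given $x_0$, choose $t\in(0,1)$ with $t^2-t\notin\operatorname{spec}(a_{x_0}^2-a_{x_0})$. For $x$ in a clopen neighbourhood of $x_0$, the spectrum of $a_x$ avoids a fixed neighbourhood of $t$.

There we have $\chi_{(t,\infty)}(a_x)-a_x=g(a_x)$ for a continuous $g$ with $g(0)=g(1)=0$, and $g(a)\in C(X,\mathcal K)$. Patching over a finite clopen partition of $X$ gives a projection $\Pi\in a+C(X,\mathcal K)$.

**Finiteness.** For $a\in\mathcal T$ with image $\bar a\in\mathcal A$, put
$$D_j=\bar a_{\gamma_j^-}-\bar a_{\gamma_j^+},\qquad D_{jk}=a_{c_{jk}^-}-a_{c_{jk}^+},$$
the latter extended by zero to the whole line.

Suppose first that $a$ is the compression of a finite sum $\sum f_lU^l$ with locally constant $f_l$, plus a locally constant element of $C(X,\mathcal K)$. A locally constant function jumps at only finitely many cuts. Therefore:

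- $D_j$ is a finitely supported matrix, and every $D_{jk}$ is compact;
- $D_{jk}=0$ for $k\ll0$;
- $D_{jk}$ is the translate of $D_j$ by $k$ sites for $k\gg0$.

Such $a$ are dense in $\mathcal T$. So for general $a$ all these differences are compact, and the last two statements hold up to errors whose norms tend to $0$ as $|k|\to\infty$. Taking $a=\Pi$ gives $\nu_{jk}=0$ for $k\ll0$ and $\nu_{jk}=\mu_j$ for $k\gg0$.

**Independence of the lift.** If $\Pi'$ is another lift, then $u(x)=\operatorname{ind}(\Pi_x,\Pi'_x)$ is locally constant on $X$. By additivity,
$$\nu_{jk}-\nu'_{jk}=u(c_{jk}^-)-u(c_{jk}^+).$$
The jumps of $u$ around the circle sum to zero, so $n$ is unchanged.

**Formula (1).** The numbers $n$ and $\mu_j$ are additive under direct sums. They are invariant under conjugation by a path of unitaries starting at $1$, because such a path lifts to $\mathcal T$ and each index is constant along it. So they define homomorphisms on $K_0(\mathcal A)$.

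Since $K_1(C(X))=0$, the Pimsner–Voiculescu sequence [PV] shows that $K_0(\mathcal A)$ is generated by the indicator functions $P=\chi_{[\alpha^+,\beta^-]}$, where $\alpha\neq\beta$ are cuts. For such $P$ we have $\tau(P)\equiv\beta-\alpha$, and we take $\Pi$ to be the compression of $P$.

Write $\beta=\gamma_j+l\theta$. This endpoint contributes $1$ to $\mu_j$ and $\mathbf 1_{k+l\ge1}$ to $\nu_{jk}$. Hence it contributes $l$ to $n$, and $\beta$ to the right side of (1). The endpoint $\alpha$ contributes in the same way with the opposite sign. This proves (1) and $\sum_j\mu_j=0$.

**Part (b).** Choose a continuous $f:\mathbb R\to[0,1]$ that vanishes on $\operatorname{spec}H$ and equals $1$ exactly at $E$. Then $f(\hat H)\in C(X,\mathcal K)$, so its norm is an eigenvalue of some $f(\hat H_x)$. By admissibility this norm is less than $1$. Hence $E\notin\operatorname{spec}\hat H$, and $\chi_{(-\infty,E]}(\hat H)\in\mathcal T$ lifts $P$.

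**Part (c).** Along each $I_{\gamma_j}$, an augmentation is a norm-continuous path of compact perturbations from $H_{\gamma_j^-}$ to $H_{\gamma_j^+}$. If $E$ stays outside the spectrum along this path, then $\mu_j=0$ by continuity of the index. This proves necessity.

Conversely, any $r$ such self-adjoint paths come from an augmentation. Indeed, evaluation on the intervals $I_{\gamma_j}$ identifies the kernel of $M_d(C(\tilde X)\rtimes\mathbb Z)\to\mathcal A$ with $\bigoplus_jC_0(\operatorname{int}I_{\gamma_j},\mathcal K)$. The paths on all other intervals are translates of these. So it suffices to find paths with constant spectrum.

We use the following theorem of Dadarlat and Eilers [DE, Theorem 3.12].

> Let $\pi_\pm$ be faithful unital representations of a separable unital $C^*$-algebra $B$ on one separable Hilbert space. Suppose their images contain no nonzero compact operator, and $\pi_+(b)-\pi_-(b)$ is compact for all $b$. If $[\pi_-,\pi_+]=0$ in $KK(B,\mathbb C)$, there is a norm-continuous path of unitaries $u_t\in\mathbb C1+\mathcal K$, $t\ge0$, such that $u_t\pi_-(b)u_t^*\to\pi_+(b)$ in norm for all $b$.

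Take $B=C(\operatorname{spec}H)$ and $\pi_\pm(f)=f(H_{\gamma_j^\pm})$. Because $\mathcal A$ is simple and unital, these representations are faithful and their images contain no nonzero compact operator.

Here $K_1(B)=0$, and $K_0(B)$ is generated by the classes of $\chi_{(-\infty,E]}$ with $E\notin\operatorname{spec}H$. The class $[\pi_-,\pi_+]$ pairs with these generators to give the numbers $\mu_j$. If they all vanish, the class vanishes by the universal coefficient theorem [RS].

The unitary group of $\mathbb C1+\mathcal K$ is connected, so we may take $u_0=1$. Then $u_tH_{\gamma_j^-}u_t^*$, completed by its limit $H_{\gamma_j^+}$, is the required path. ∎

**Relation to spectral flow.** Consider a norm-continuous path of compact perturbations, with $E$ outside the essential spectrum and outside the spectra at both ends. By additivity and continuity, the index of the initial and final Fermi projections is the net number of eigenvalues crossing $E$ upwards. So in Theorem 1(b), $\nu_{jk}$ is the half-line spectral flow along $I_{c_{jk}}$ for *every* augmentation.

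For $r=1$, the winding number in [KP] is that of $x\mapsto e^{2\pi ia_x}$, where $a$ is any self-adjoint lift of $P$ to the Toeplitz algebra of $\tilde X$. Choose $a$ extending $\Pi$. This unitary equals $1$ on $X$ and winds $-\nu_{1k}$ times along $I_{c_{1k}}$. The total is $-n$, which is the theorem of [KP].

## 3. Folding at a flip

From now on we consider the Kohmoto model. Let $\mathbb P=\mathbb R\cup\{\infty\}$ be the oriented projective line. Monotonicity of a continuous map into a circle refers to its continuous lifts.

For $i\ne0,1$ write $\omega_i=\omega_{0^+}(i)=\omega_{0^-}(i)$. The reflection $\phi\mapsto\theta-\phi$ preserves the arc $(0,\theta)$, so
$$\omega_{1-i}=\omega_i\qquad(i\ne0,1). \tag{3}$$

The essential spectrum of $J$ lies in $\Sigma$. Thus $y$ is a Herglotz function that is meromorphic off $\Sigma$. On each component of $\mathbb R\setminus\Sigma$ it is a strictly increasing map to $\mathbb P$. If $\psi\neq0$ solves the eigenvalue equation of $H_{0^+}$ at all sites $i\ge2$ and is square summable at $+\infty$, then
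$$y(E)=E-\ell-\psi(2)/\psi(1). \tag{4}$$

Let $J_t$ be the Schrödinger operator on $\ell^2(\mathbb N)$ with potential $(\ell+t,\lambda\omega_2,\lambda\omega_3,\dots)$. By (4), for $E\notin\Sigma$,
$$E\in\operatorname{spec}J_t\iff y(E)=t. \tag{5}$$

**Lemma 5.** The whole-line operator with the block (2) inserted at a flip is unitarily equivalent to $J_t\oplus J_{-t}$, where $t=\sqrt{s^2+h^2}$.

*Proof.* Translate the flip to the sites $0,1$. Identify $\ell^2(\mathbb Z)$ with $\ell^2(\mathbb N,\mathbb C^2)$ by $\psi\mapsto(\psi(1-i),\psi(i))_{i\ge1}$. The hopping becomes the identity matrix. By (3), the potential at each site $i\ge2$ is the scalar $\lambda\omega_i$. At site $1$ it is the matrix (2), whose eigenvalues are $\ell\pm t$. Diagonalise this matrix, using the same rotation of $\mathbb C^2$ at every site. ∎

For $H^{\rm iso}$ we have $t=\rho$ throughout each flip. This proves **Theorem 2(a)**.

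It also shows that $\operatorname{spec}J_{\pm\rho}\subset\Sigma$. By (5), $y$ omits the values $\pm\rho$ on $\mathbb R\setminus\Sigma$. So each component of $\mathbb R\setminus\Sigma$ is of one of two types:

- *inner*, if $|y|<\rho$ throughout;
- *outer*, if $\rho<|y|\le\infty$ throughout.

The two unbounded components are outer, because $y(E)\sim E$ at infinity.

For $H^{\rm lin}$ the parameter $t$ ranges over $[1,\rho]$. Therefore
$$\Sigma^{\rm lin}=\Sigma\cup\{E\notin\Sigma:\ 1\le|y(E)|\le\rho\}. \tag{6}$$

## 4. Monotonicity and the exact count

Let $V_x(i)$ be the potential of $H^{\rm iso}_x$, and let $h_x(i)\ge1$ be its hopping between $i$ and $i+1$. For $E\in\mathbb R\setminus\Sigma$ there is a nonzero real solution $\psi$ of the eigenvalue equation that is square summable at $+\infty$. It is unique up to a factor. Put
$$w(x,E)=h_x(0)\psi(0)/\psi(1)\in\mathbb P .$$
Then $E\in\operatorname{spec}\hat H_x^{\rm iso}$ if and only if $w(x,E)=0$.

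We have $-1/w=\langle\delta_1,(\hat H^{\rm iso}_x-E)^{-1}\delta_1\rangle$. So $w$ is well defined for $x\in\mathbb S$, and it is strictly increasing in $E$. The equation at site $1$ gives
$$w(x,E)=E-V_x(1)-\frac{h_x(1)^2}{w(Tx,E)}. \tag{7}$$

The next lemma adapts the covering argument of [KP, §4].

**Lemma 6.** The function $w$ is jointly continuous. For fixed $E$, the set $w(\Xi,E)\subset\mathbb P$ has measure zero.

*Proof.* Let $G_x(i,j)$ be the Green function of $H_x^{\rm iso}$ at $E$. The operators depend strongly continuously on $x$, and all have spectrum $\Sigma$. So each entry of $G_x$ is continuous in $(x,E)$.

For $j=0,-1$, the column $G_x(\cdot,j)$ is a multiple of $\psi$ on the sites $i\ge0$. Hence the vector
$$g_j=\big(h_x(0)G_x(0,j),\,G_x(1,j)\big)$$
represents $w(x,E)$ whenever it is nonzero. The symmetry of $G_x$ and the identity
$$h_x(-1)G_x(-1,0)+(V_x(0)-E)G_x(0,0)+h_x(0)G_x(1,0)=1$$
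bound $\max(|g_0|,|g_{-1}|)$ from below, uniformly in $x$. This proves continuity.

For fixed $E$, the Combes–Thomas estimate gives $|G_x(i,j)|\le Ce^{-c|i-j|}$, uniformly in $x$. Suppose $x,x'\in\Xi$ have the same word on $[-N,N]$. By the resolvent identity, their vectors $g_j$ differ by $O(e^{-cN})$. There are $2N+2$ such words. So $w(\Xi,E)$ is covered by $2N+2$ arcs of length $O(e^{-cN})$, for every $N$. ∎

**Lemma 7.** Let $E\in\mathbb R\setminus\Sigma$.

1. If $E$ is inner, then $w(\cdot,E)$ is strictly increasing on $\mathbb S$.
2. If $E$ is outer, then $w(\cdot,E)$ is strictly decreasing on $\mathbb S\setminus\operatorname{int}I_0$ and has no zero in $I_0$.
3. In both cases $w(\cdot,E)$ has at most one zero in each $I_k$, $k\ge0$.

*Proof.* By (4) and (7),
$$w=y+s\quad\text{on }I_0,$$
$$w=E-\ell-s-\frac{\rho^2-s^2}{y+s}=E-\ell-\frac{ys+\rho^2}{s+y}\quad\text{on }I_1 .$$
If $y=\infty$, these read $w=\infty$ and $w=E-\ell-s$.

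On $I_0$, therefore, $w$ is strictly increasing in the inner case. In the outer case it has no zero there, since $|y|>\rho>|s|$.

On $I_1$, the last fraction is a Möbius function of $s$ with determinant $y^2-\rho^2$. So $w$ is injective on $I_1$, increasing in the inner case and decreasing in the outer case.

By (7), the function $w$ on $I_k$, $k\ge2$, is obtained from that on $I_1$ by composing maps $u\mapsto E-V-1/u$. These preserve orientation and do not depend on $s$. So the same conclusions hold on every $I_k$ with $k\ge1$.

It remains to pass from these intervals to the whole arc $\Gamma=\mathbb S\setminus\operatorname{int}I_0$. We use a classical argument of Zygmund. Let $f:\Gamma\to\mathbb R$ be a lift of $w(\cdot,E)$, with its sign reversed in the outer case. Let $K\subset\Gamma$ be the image of $\Xi$.

Suppose $u<v$ and $f(u)>f(v)$. By Lemma 6 there is $c\in(f(v),f(u))\setminus f(K)$. Let $x$ be the last point of $[u,v]$ with $f(x)=c$. Then $f<c$ on $(x,v]$. But $x$ is interior to some $I_k$ with $k\ge1$, where $f$ increases. This is a contradiction.

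So $f$ is non-decreasing. It is strictly increasing because the intervals $I_k$, $k\ge1$, have dense union in $\Gamma$. ∎

**Proof of Theorem 2(b) and (c).** Let $\mathcal Z$ be the zero set of $w$ in $\mathbb S\times\Delta_n$. Near any point of $\mathcal Z$, the function $w$ is real-valued and continuous. It is strictly increasing in $E$ and, by Lemma 7, strictly monotone in $x$. So $\mathcal Z$ is locally the graph of a continuous function $x(E)$, strictly decreasing if $\Delta_n$ is inner and strictly increasing if it is outer.

The projection $\mathcal Z\to\Delta_n$ is thus a local homeomorphism. It is proper because $\mathbb S$ is compact, so it is a finite covering. Since $\Delta_n$ is an interval, $\mathcal Z$ is the disjoint union of finitely many such graphs $x_1,\dots,x_M$.

The image $K$ of $\Xi$ is closed and nowhere dense in $\mathbb S$. Hence each $x_i^{-1}(K)$ is nowhere dense, and admissible energies exist.

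Fix any admissible $E$. The points $x_i(E)$ lie in the interiors of $M$ different intervals $I_k$, by Lemma 7(3). Along each of these intervals one simple eigenvalue crosses $E$, downwards in the inner case and upwards in the outer case. Along all other intervals no eigenvalue meets $E$.

So exactly $M$ of the $\nu_k$ are nonzero. They all equal $-1$ in the inner case and $+1$ in the outer case. Theorem 1 gives $n=-M$ or $n=M$ respectively. ∎

Since bounded gaps have nonzero labels, we have also proved
$$\Delta_n\text{ is inner}\iff n<0. \tag{8}$$

## 5. The ends of an inner gap

By (6), an inner gap closes unless $y$ enters $(-1,1)$ on it. We show that $y$ sweeps the whole of $(-\rho,\rho)$.

**Proposition 8.** If $\Delta_n=(a,b)$ is inner, then $y(a+)=-\rho$ and $y(b-)=\rho$.

*Proof.* Let $E_*\in\{a,b\}$, and let $y_*$ be the limit of $y(E)$ as $E\to E_*$ within the gap. Since $y$ is strictly increasing, it suffices to show that $y_*\in\{\pm\rho\}$. Suppose instead that $|y_*|<\rho$.

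**Step 1: a monotone limit.** Write $e=E-\ell$ and put
$$Y(x,E)=e-1/w(Tx,E).$$
For $x\in\Xi$ this equals $e-\psi(2)/\psi(1)$, and it depends only on the letters $\omega_x(i)$ with $i\ge2$. So it takes the same value at $(j\theta)^+$ and $(j\theta)^-$ for each $j\ge0$. For $j=0$ that value is $y(E)$.

By Lemma 7 and Theorem 2, $Y(\cdot,E):\tilde\Xi\to\mathbb P$ is non-decreasing of degree $|n|$. Suitably normalised lifts are therefore bounded over one period, uniformly in $E$.

By a diagonal argument, there is a sequence $E\to E_*$ along which these lifts converge at all the countably many points $(j\theta)^\pm$, $j\in\mathbb Z$. Call the resulting $\mathbb P$-valued function $Y_*$. It has a non-decreasing lift that makes $|n|$ turns per period. In particular, $Y_*(x)$ has limits $L_j$ and $R_j$ as $x$ tends to $j\theta$ strictly from the left and strictly from the right.

We claim that
$$L_0=R_0\ne y_*\quad\text{is impossible.} \tag{9}$$
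Indeed, $Y_*(x)$ and $Y_*(Tx)$ are related by an invertible Möbius map that depends only on $\omega_x(2)$. For $j\ge0$ this letter is constant on a two-sided neighbourhood of $j\theta$. So $L_0=R_0\ne y_*$ would imply $L_j=R_j\ne Y_*(j\theta)$ for every $j\ge0$. The monotone lift would then jump by at least a full turn at infinitely many points of one period. This proves (9).

**Step 2: transfer matrices as products of involutions.** Let $\psi$ solve the Schrödinger equation with potential $\ell+v_i$, where $v_i=\pm\ell$. Put
$$\mathbf Y_i=\binom{e\psi(i)-\psi(i+1)}{\psi(i)},\qquad Q=\begin{pmatrix}-e&e^2-1\\-1&e\end{pmatrix},\qquad A_v=\begin{pmatrix}-1&e+v\\0&1\end{pmatrix}.$$
A direct computation gives $\mathbf Y_{i-1}=QA_{v_i}\mathbf Y_i$. So $QA_{v_i}$ is the inverse transfer matrix, written in a basis that does not depend on $i$.

The matrices $Q$ and $A_v$ have trace $0$ and determinant $-1$, so they are involutions. For $s=\pm\ell$,
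$$F_s:=A_sQA_{-s}=\begin{pmatrix}s&\rho^2\\1&s\end{pmatrix}.$$
Both $F_\ell$ and $F_{-\ell}$ have the eigenvectors $(\pm\rho,1)$, and the corresponding eigenvalues of $F_s$ are $s\pm\rho$. As Möbius maps, $F_\ell$ and $F_{-\ell}$ agree only at their fixed points $\pm\rho$.

**Step 3: palindromes.** Let $p/q$ run through the convergents of $\theta$ with $\epsilon=q\theta-p>0$ and $q$ large. Then $\operatorname{dist}(i\theta,\mathbb Z)>\epsilon$ for $0<i<q$.

Let $x=(-\epsilon)^\pm=c_q^\pm$ and $2\le i\le q-1$. Neither $i\theta$ nor $(i-1)\theta$ is within $\epsilon$ of an integer, so $\omega_x(i)=\omega_i$. On the other hand, (3) gives $\omega_x(i)=\omega_{i-q}=\omega_{q+1-i}$. Hence $\omega_2\cdots\omega_{q-1}$ is a palindrome, as is well known.

Put $v_i=\lambda\omega_i-\ell$ and
$$S_q=QA_{v_2}QA_{v_3}\cdots A_{v_{q-1}}Q .$$
This is a palindromic product of an odd number of involutions, so it is conjugate to its middle factor. (This use of palindromes is familiar from two-generator Möbius groups; compare [GK].) Therefore
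$$\operatorname{tr}S_q=0,\qquad \det S_q=-1.$$

The letters at the sites $q,q+1$ are $(1,0)$ for $x=0^+$ and for $x=c_q^+$. They are $(0,1)$ for $x=c_q^-$. Transport $\mathbf Y_{q+1}$ back to $\mathbf Y_1$ for these three points, and let $E\to E_*$ with $q$ fixed. With all matrices now evaluated at $E_*$, we obtain
$$Y_*\big((-\epsilon)^\pm\big)=S_qF_{\pm\ell}(y_*),\qquad y_*=S_qF_\ell\big(Y_*(\epsilon^+)\big). \tag{10}$$

In the basis $(\rho,1),(-\rho,1)$, let the diagonal entries of $S_q$ be $\beta_q$ and $-\beta_q$. Then
$$\operatorname{tr}(S_qF_\ell)=2\rho\beta_q.$$
The left side is the trace of the transfer matrix across the sites $2,\dots,q+1$ of $H_{0^+}$, because a $2\times2$ matrix of determinant one has the same trace as its inverse. Since $E_*\in\Sigma$, (B2) shows that $\beta_q$ is bounded.

**Step 4: the limit $q\to\infty$.** The points $F_\ell(y_*)$ and $F_{-\ell}(y_*)$ are distinct. By (10), their images under $S_q$ both tend to $L_0$. So no subsequence of $S_q$ converges to an invertible matrix. As $\det S_q=-1$, it follows that $\|S_q\|\to\infty$.

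Pass to a subsequence along which $S_q/\|S_q\|\to S$. The matrix $S$ is nonzero and singular, and it has zero diagonal in the basis $(\pm\rho,1)$. So it has exactly one nonzero entry in that basis. Its kernel and image are therefore the same line, which corresponds to a point $\eta\in\{\pm\rho\}$. Consequently,
$$u_q\to u\ne\eta\quad\Longrightarrow\quad S_q(u_q)\to\eta .$$

Since $F_\ell(y_*)\ne\eta$, the first identity in (10) gives $L_0=\eta$. Since $y_*\ne\eta$, the second forces $F_\ell(R_0)=\eta$, that is, $R_0=\eta$. Thus $L_0=R_0\ne y_*$, contradicting (9). ∎

## 6. Proofs of Theorems 3 and 4

The following is a form of Boole's identity.

**Lemma 9.** For real $t_1<t_2$, let $B=\{E\in\mathbb R\setminus\Sigma:\ t_1<y(E)<t_2\}$. Then $|B|=t_2-t_1$, and for $\operatorname{Im}z>0$,
$$\frac{y(z)-t_2}{y(z)-t_1}=\exp\int_B\frac{du}{u-z}. \tag{11}$$

*Proof.* The left side, call it $\Phi(z)$, is a Herglotz function. By the exponential representation [AD],
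$$\log\Phi(z)=C+\int\Big(\frac1{u-z}-\frac u{1+u^2}\Big)\xi(u)\,du,\qquad \xi(u)=\frac1\pi\arg\Phi(u+i0)\ \text{ a.e.}$$

Outside $\Sigma$ and a countable set, $\Phi(u)$ is real and nonzero, and it is negative exactly on $B$. By (B1), $\xi=\chi_B$ almost everywhere.

The set $B$ is bounded, and $\Phi(z)=1-(t_2-t_1)/z+O(z^{-2})$ at infinity. The constant term gives (11). The coefficient of $1/z$ gives $|B|=t_2-t_1$. ∎

**Proof of Theorem 4.** Take $(t_1,t_2)=(-\rho,\rho)$. By (8), $B=\bigcup_{n<0}\Delta_n$. So these gaps have total length $2\rho=\sqrt{\lambda^2+4}$. Integrating (11) gap by gap gives the product formula in the upper half-plane, and complex conjugation gives it in the lower one. ∎

**Proof of Theorem 3.** Part (a) follows from (6) and (8).

For (c), use (6) and (B1), and apply Lemma 9 to $(-\rho,-1)$ and $(1,\rho)$. The level sets of $y$ are countable, so
$$|\Sigma^{\rm lin}|=2(\rho-1)=\sqrt{\lambda^2+4}-2 .$$

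For (b), Proposition 8 shows that $y$ maps $(a,b)$ increasingly onto $(-\rho,\rho)$. Define $a'$ and $b'$ by $y(a')=-1$ and $y(b')=1$. Then $a<a'<b'<b$, and (6) gives $\Delta_n\setminus\Sigma^{\rm lin}=(a',b')$.

Let $B'$ be the union of the other gaps with negative label. Taking absolute values in (11) with $(t_1,t_2)=(-\rho,\rho)$, and letting $z\to E\in(a,b)$, gives
$$\log\frac{E-a}{b-E}=\log\frac{\rho+y(E)}{\rho-y(E)}+\int_{B'}\frac{du}{u-E}.$$
The integral is non-decreasing in $E$. So between $a'$ and $b'$ the left side increases by at least $2\log\frac{\rho+1}{\rho-1}$. This is the stated inequality. ∎
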